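\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bS{\mathbb{S}}
\def\bE{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\one{\mathds{1}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}

\title[Dynamics of quantum spherical spin glasses]{Derivation of the Cugliandolo--Lozano equations for quantum spherical spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

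\begin{abstract}
We study the real-time evolution of the quantum spherical mixed $p$-spin glass, isolated or coupled to a heat bath, starting from a state that is independent of the disorder. We prove that its two-time correlation function converges to the solution of the equations predicted by Cugliandolo and Lozano. The convergence holds in mean square, with rate $N^{-1/2}$, on every bounded time interval and at any coupling strength. We also show that the equations have a unique global solution, and that for rotation invariant data the spins become independent and quasi-free.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
We consider $N$ continuous quantum spins $\sigma_1,\dots,\sigma_N$ subject to the constraint $\sum_i\sigma_i^2=N$. We write $\sigma=\sqrt N x$, where $x$ lies in the unit sphere $\bS\subset\bR^N$, and denote by $K\ge0$ the Laplace--Beltrami operator on $L^2(\bS)$. In units in which $\hbar$ and the mass equal one, the time evolution is given by
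\begin{align}\label{eq:Schr}
i\partial_tU(t)=H_N(t)U(t),\qquad U(0)=1,\qquad H_N(t)=\frac{K}{2N}+\Phi(t,x).
\end{align}
For the mixed $p$-spin glass in contact with a heat bath, the potential is
\begin{align}\label{eq:model}
\Phi(t,x)=\sqrt N\sum_{p=1}^P\beta_p\sum_{i_1,\dots,i_p=1}^NJ_{i_1\dots i_p}\,x_{i_1}\cdots x_{i_p}+\sum_{i=1}^N\sigma_i\,\phi_i(t).
\end{align}
Here $\beta_p\in\bR$, and the couplings $J$ are independent standard Gaussian variables. The $\phi_i(t)$ are independent free Bose fields, which describe a Caldeira--Leggett bath \cite{CaLe} in the interaction picture. At temperature $\vartheta\ge0$ and for a spectral density $\nu\ge0$, their two-point function is
\begin{align}
\gamma(t-s)=\int_0^\infty\nu(\omega)\Big(\coth\frac{\omega}{2\vartheta}\,\cos\omega(t-s)-i\sin\omega(t-s)\Big)d\omega .
\end{align}
We assume $\gamma(0)<\infty$. The isolated system corresponds to $\nu=0$.

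For an operator $O$ we write $O(t)=U(t)^*OU(t)$. The basic observable is the overlap
\begin{align}
Q_N(t,s)=\frac1N\sum_{i=1}^N\sigma_i(t)\sigma_i(s).
\end{align}
By a formal saddle point evaluation of the Schwinger--Keldysh path integral, Cugliandolo and Lozano \cite{CL1,CL2} predicted that its expectation converges, as $N\to\infty$, to a solution $G$ of
\begin{align}\label{eq:CL}
\big(\partial_t^2+z(t)\big)G(t,s)=D_G(t,s),
\end{align}
where
\begin{align}\label{eq:D}
D_G(t,s)=-2\int_0^t\big(\Im\Sigma(t,u)\big)\,G(u,s)\,du-2\int_0^s\Sigma(t,u)\,\Im G(s,u)\,du
\end{align}
and
\begin{align}\label{eq:Sigma}
\Sigma(t,s)=\sum_{p=1}^Pp\,\gamma_p(t,s)\,G(t,s)^{p-1},
\end{align}
with $\gamma_p(t,s)=\beta_p^2+\delta_{p,1}\gamma(t-s)$. The multiplier $z$ is fixed by $G(t,t)=1$. In terms of the correlation $\cC=\Re G$ and the response $\cR=-2\Im G$, equation \eqref{eq:CL} takes for $t\ge s$ the familiar form
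\begin{align}
\big(\partial_t^2+z(t)\big)\cR(t,s)&=-2\int_s^t\Im\Sigma(t,u)\,\cR(u,s)\,du,\\
\big(\partial_t^2+z(t)\big)\cC(t,s)&=-2\int_0^t\Im\Sigma(t,u)\,\cC(u,s)\,du+\int_0^s\Re\Sigma(t,u)\,\cR(s,u)\,du .
\end{align}
These equations underlie the theory of aging in quantum glasses. (For later developments see e.g.\ \cite{AH,BP,CLN,TUS}.)

\subsection{Main results}
Our goal is to derive \eqref{eq:CL} from \eqref{eq:Schr}. It is convenient to treat disorder and bath as a single Gaussian quantum field. Let $\gamma_1,\dots,\gamma_P$ be arbitrary continuous positive semi-definite kernels on $[0,\infty)^2$. We write $\gamma_p(t,s)=\langle g_p(t),g_p(s)\rangle$ with a continuous curve $g_p$ in a Hilbert space $\mathfrak h_p$. Let $\cF$ be the bosonic Fock space over $\bigoplus_p\mathfrak h_p\otimes\mathrm{Sym}^p\bC^N$, with vacuum $\Omega$ and number operator $\cN$. For $I=(i_1,\dots,i_p)\in\{1,\dots,N\}^p$ and $g\in\mathfrak h_p$ we set $|I|=p$, $x_I=x_{i_1}\cdots x_{i_p}$ and
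\begin{align*}
a_I(g)=a\big(g\otimes\mathrm{Sym}(e_{i_1}\otimes\dots\otimes e_{i_p})\big),
\end{align*}
where $a(\cdot)$ is the annihilation operator and $\mathrm{Sym}$ the orthogonal projection onto symmetric tensors. On $\cH=L^2(\bS)\otimes\cF$ we consider \eqref{eq:Schr} with
\begin{align}\label{eq:Phi}
\Phi(t,x)=\sqrt N\sum_{p=1}^P\sum_{|I|=p}x_I\big(a_I(g_p(t))+a_I(g_p(t))^*\big).
\end{align}
Then $\langle\Omega,\Phi(t,x)\Phi(s,y)\Omega\rangle=N\sum_p\gamma_p(t,s)(x\cdot y)^p$. For an initial density matrix $\varrho_N$ on $L^2(\bS)$ we write
\begin{align}
\langle O\rangle=\operatorname{Tr}\big[(\varrho_N\otimes|\Omega\rangle\langle\Omega|)\,O\big].
\end{align}

The model \eqref{eq:model} is a special case. Indeed, the Wiener chaos decomposition \cite{Ja} and the Araki--Woods representation \cite{AW} identify $\cF$ with the tensor product of the $L^2$-space of the couplings and the Hilbert space of the bath. In this case $\langle O\rangle=\bE\langle O\rangle_J$, where $\langle\cdot\rangle_J$ is the quantum expectation at fixed disorder. General kernels $\gamma_p$ also cover time-dependent couplings $\beta_p(t)$ and, after a change of the time variable, a time-dependent mass.

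We assume that the initial kinetic energy per spin is concentrated. With
\begin{align}
V=\frac{K}{N^2}+\frac14,
\end{align}
we require that, for some $v_0\ge1/4$ and $C_0>0$,
\begin{align}\label{eq:ass}
\operatorname{Tr}\big[\varrho_N(V-v_0)^2\big]\le\frac{C_0}{N}.
\end{align}
The constant wave function is an example with $v_0=1/4$. Any other $v_0$ is realized by states supported on the spherical harmonics of degree $\lfloor N(\sqrt{v_0}-1/2)\rfloor$. In the following, $\partial_1$ and $\partial_2$ denote the derivatives in the first and second argument, and $|O|^2=O^*O$.

\begin{theorem}\label{thm:main}
Let $\gamma_1,\dots,\gamma_P$ be continuous positive semi-definite kernels, and let $v_0\ge1/4$.
\begin{itemize}
\item[\rm(i)] There is exactly one pair of functions $G\in C^2([0,\infty)^2;\bC)$ and $z\in C([0,\infty);\bR)$ that solves \eqref{eq:CL}--\eqref{eq:Sigma} for all $s,t\ge0$ and satisfies
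\begin{align}\label{eq:bc}
G(s,t)=\overline{G(t,s)},\qquad G(t,t)=1,\qquad\partial_1G(0,0)=-\frac i2,\qquad\partial_1\partial_2G(0,0)=v_0 .
\end{align}
\item[\rm(ii)] Assume \eqref{eq:ass}. For every $T>0$ there is a constant $C$, independent of $N$, such that
\begin{align}\label{eq:main}
\sup_{s,t\in[0,T]}\big\langle|Q_N(t,s)-G(t,s)|^2\big\rangle\le\frac CN .
\end{align}
\item[\rm(iii)] Assume in addition that $\varrho_N$ is $O(N)$-invariant. For every $T>0$ and $n\ge1$ there is a constant $C$, independent of $N$, such that for all indices $i_a$ and all times $t_a\in[0,T]$
\begin{align}\label{eq:wick}
\Big|\big\langle\sigma_{i_1}(t_1)\cdots\sigma_{i_{2n}}(t_{2n})\big\rangle-\sum_\pi\prod_{\{a<b\}\in\pi}\delta_{i_a,i_b}\,G(t_a,t_b)\Big|\le\frac C{\sqrt N},
\end{align}
where $\pi$ runs over the pairings of $\{1,\dots,2n\}$. The moments of odd order vanish.
\end{itemize}
\end{theorem}

The bound \eqref{eq:main} controls the quantum fluctuations and the sample-to-sample fluctuations at once. For the model \eqref{eq:model} it implies
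\begin{align}
\bE\,\big|\langle Q_N(t,s)\rangle_J-G(t,s)\big|^2\le\frac CN,
\end{align}
so that \eqref{eq:CL} describes a typical realization of the disorder. The times in \eqref{eq:wick} need not be ordered. No smallness of $T$ or of the couplings is required, the bath may be absent or at zero temperature, and the spherical constraint is imposed exactly.

The classical counterparts of \eqref{eq:CL}, for Langevin dynamics, are due to Crisanti, Horner and Sommers \cite{CHS} and to Cugliandolo and Kurchan \cite{CK}. They were proved, with a soft spherical constraint, by Ben Arous, Dembo and Guionnet \cite{BDG}, and extended to disorder dependent initial data in \cite{DS}. These proofs rely on stochastic calculus and on estimates along individual trajectories. On the quantum side, the large $N$ limit has been computed for Ising spin glasses under a fixed number of steps of the quantum approximate optimization algorithm \cite{FGGZ,BGMZ}. To our knowledge, Theorem \ref{thm:main} is the first rigorous derivation of the equations of \cite{CL1,CL2}. It makes no statement about the long-time behavior of $G$, or about initial states that depend on the disorder.

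We deduce Theorem \ref{thm:main} in Section \ref{sec:main} from the fact that different spins almost commute at all times. To formulate this, let $X:\cH\to\cH\otimes\bC^N$ be the isometry
\begin{align}
X\chi=\sum_kx_k\chi\otimes e_k ,
\end{align}
so that $Q_N(t,s)=X(t)^*X(s)$. Let $\Lambda$ be the skew-adjoint operator on $\cH\otimes\bC^N$ with matrix entries
\begin{align}
\Lambda_{kj}=-\frac iN(x_j\partial_k-x_k\partial_j).
\end{align}
Operators are always extended by the identity to further factors $\bC^N$. We regard these factors as labelled, so that their order plays no role. In a commutator $[X(s),A]$, the operator $X(s)$ creates a new factor on which $A$ does not act. Thus the entries of $[X(s),A]$ are the commutators of the $x_j(s)$ with the entries of $A$. Finally, let $\ell$ be the degree of spherical harmonics, so that $K=\ell(\ell+N-2)$, and define
\begin{align}\label{eq:weights}
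r=\Big(1+\frac{\cN}N\Big)^{1/2},\qquad\rho=r+\frac\ell N,\qquad\Theta_{\kappa,k}=e^{\kappa r}\rho^k .
\end{align}
We denote by $\cD$ the intersection of the domains of all $\Theta_{\kappa,k}$ with $\kappa,k\ge0$, equipped with the norms $\|\Theta_{\kappa,k}\,\cdot\,\|$.

\begin{theorem}\label{thm:comm}
Let $\gamma_1,\dots,\gamma_P$ be as in Theorem \ref{thm:main}. There is a unique family of unitaries $U(t)$ such that $U(t)$ and $U(t)^*$ preserve $\cD$, are strongly continuously differentiable on $\cD$, and \eqref{eq:Schr} holds on $\cD$. For every $T>0$ there is a constant $C$, independent of $N$, such that for all $s,t\in[0,T]$:
\begin{itemize}
\item[\rm(i')] for all $\kappa,k\ge0$ and $A\in\{U(t),U(t)^*\}$,
\begin{align}\label{eq:weighted}
\big\|\Theta_{\kappa,k}\,A\,\Theta_{\kappa,k}^{-1}\big\|\le\exp\big(C(\kappa+k)\,e^{C(\kappa+k)/N}\big);
\end{align}
\item[\rm(ii')] for $A\in\{X(t),X(t)^*,\Lambda(t)\}$,
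\begin{align}\label{eq:comm}
\big\|[X(s),A]\,e^{-r}\big\|\le\frac C{\sqrt N}.
\end{align}
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:comm}. In particular, for every $\varrho_N$ we obtain the out-of-time-order bound
\begin{align}
\sum_{i,j=1}^N\big\langle|[\sigma_i(t),\sigma_j(s)]|^2\big\rangle\le CN .
\end{align}
The order $N$ is optimal, since the terms with $i=j$ contribute at least $4N|\Im\langle Q_N(t,s)\rangle|^2$. Commutator bounds for random all-to-all interactions of finite-dimensional spins and of fermions can be found in \cite{Ch,ChLu,Lu}. Here the interaction is unbounded, and we need a weighted operator norm, because we apply \eqref{eq:comm} to vectors that depend on the disorder.

The proof of Theorem \ref{thm:comm} is a Lieb--Robinson argument \cite{LR} in Fock space. As in \cite{NRSS}, an unbounded term is removed by a unitary transformation. Estimates in which the dynamics is conjugated with an exponential of the number of excitations, and then controlled by Gronwall's inequality, appear for mean-field bosons in \cite{KRS,RS}. In our case the field is excited by order $N$ quanta, which is the reason for the scaling in \eqref{eq:weights}. Each step of the iteration loses a part of the weight, and we control this loss by Ovsyannikov's method \cite{Ov}.

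\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We fix $T>0$ and take all times in $[0,T]$. Constants $C$, and those implicit in $O(\cdot)$, are independent of $N$ and of the times. We may assume that $N$ is large. The idea is to order the creation and annihilation operators in the force so that they act on the vacuum. What remains are products of spin operators, which Theorem \ref{thm:comm} allows us to rearrange into products of overlaps.

\subsection{Equations of motion}\label{sec:eom}
The identities in this subsection hold on $\cD$, and only use the existence of $U(t)$. Let $F:\cH\to\cH\otimes\bC^N$ have the components $F_k=-N^{-1}\partial_k\Phi$, where \eqref{eq:Phi} is viewed as a polynomial on $\bR^N$. We write $F(t)$ for the force at time $t$ in the Heisenberg picture. With $\omega_N=(N-1)/(2N)$ and the spherical gradient $\nabla_\bS$, the velocity is
\begin{align}\label{eq:Y}
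Y=\frac i{2N}[K,X]=-\frac iN\nabla_\bS+i\omega_NX=(\Lambda-i\omega_N)X .
\end{align}
Its components $y_k$ are symmetric operators, and $[y_k,x_j]=-\frac iN(\delta_{kj}-x_kx_j)$. It follows that
\begin{align}\label{eq:alg}
X^*Y=i\omega_N,\qquad Y^*Y=\frac K{N^2}+\omega_N^2,\qquad\Lambda=YX^*-XY^*+\frac iN(1-XX^*).
\end{align}
Omitting the time argument, the Heisenberg equations read
\begin{align}\label{eq:eom1}
\dot X=Y,\qquad\dot\Lambda=FX^*-XF^*,\qquad\dot V=Y^*F+F^*Y .
\end{align}
For the last one, note that $\frac i{2N}[K,\Phi]$ and $\frac12\sum_k(y_k\,\partial_k\Phi+\partial_k\Phi\,y_k)$ agree. Indeed, for a real polynomial in place of $\Phi$, both are symmetric first order differential operators with imaginary coefficients and the same principal part.

Since $x_k$ changes $\ell$ by $\pm1$, the formula $K=\ell(\ell+N-2)$ gives
\begin{align*}
[K,[K,X]]=2(KX+XK)+(N-1)(N-3)X .
\end{align*}
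Together with \eqref{eq:Y} and \eqref{eq:eom1}, this yields
\begin{align}\label{eq:eom2}
\ddot X=-XZ+F+\frac1N\Big(iY+\Big(1-\frac3{4N}\Big)X\Big),\qquad Z=V+X^*F=V+F^*X .
\end{align}

To describe the field, we define for $|I|=p$
\begin{align}
b_I(t;s)=N^{-1/2}\,U(s)^*a_I(g_p(t))U(s).
\end{align}
This operator and its adjoint commute with $x_k(s)$ and $y_k(s)$. From $[a_I(g_p(t)),\Phi(u,x)]=\sqrt N\gamma_p(t,u)x_I$ we get
\begin{align}\label{eq:b}
b_I(t;s')=b_I(t;s)-i\int_s^{s'}\gamma_p(t,u)\,x_I(u)\,du .
\end{align}
The force is given by
\begin{align}\label{eq:F}
F_k(t)=-\sum_{p=1}^Pp\sum_{|\alpha|=p-1}\Big(x_\alpha(t)\,b_{k\alpha}(t;t)+b_{k\alpha}(t;t)^*\,x_\alpha(t)\Big).
\end{align}
We collect the $b_I(t;s)$ in two operators
\begin{align*}
B_p(t;s)&:\cH\to\cH\otimes(\bC^N)^{\otimes p},&(B_p\chi)_I&=b_I\chi,\\
\widehat B_p(t;s)&:\cH\otimes\bC^N\to\cH\otimes(\bC^N)^{\otimes(p-1)},&(\widehat B_p\chi)_\alpha&=\sum_kb_{k\alpha}\chi_k .
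\end{align*}
Let $X^m$ denote the isometry with components $x_I$, $|I|=m$. Then \eqref{eq:F} becomes
\begin{align}\label{eq:Fword}
F(t)=-\sum_{p=1}^Pp\,\Big(\big(X(t)^{p-1}\big)^*B_p(t;t)+\widehat B_p(t;t)^*X(t)^{p-1}\Big).
\end{align}

\begin{lemma}\label{lem:B}
The operators $B=B_p(t;0)$ and $\widehat B=\widehat B_p(t;0)$ satisfy
\begin{align}\label{eq:Bstar}
\|B^*\chi\|^2\le\|B\chi\|^2+\frac CN\|\chi\|^2,
\end{align}
where on the right $B$ is applied to each component of $\chi$. Moreover, $\|Ar^{-1}\|\le C$ for $A\in\{B,B^*,\widehat B,\widehat B^*\}$.
\end{lemma}

\begin{proof}
We have $\sum_Ib_I^*b_I\le\gamma_p(t,t)\,\cN/N$, which bounds $B$. The commutators $[b_I,b_J^*]$ are the matrix entries of $N^{-1}\gamma_p(t,t)\,\mathrm{Sym}$. Hence
\begin{align*}
\|B^*\chi\|^2&\le\sum_{I,J}\langle b_J\chi_I,b_I\chi_J\rangle+\frac CN\|\chi\|^2,\\
\|\widehat B^*\chi\|^2&\le\sum_{k=1}^N\Big(\sum_{\alpha,\alpha'}\langle b_{k\alpha'}\chi_\alpha,b_{k\alpha}\chi_{\alpha'}\rangle+\frac CN\|\chi\|^2\Big).
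\end{align*}
The Cauchy--Schwarz inequality gives \eqref{eq:Bstar} and $\|\widehat B^*\chi\|^2\le\|B\chi\|^2+C\|\chi\|^2$. This bounds $B^*$ and $\widehat B^*$. The bound on $\widehat B$ follows by taking adjoints, because $\widehat B$ lowers $\cN$ by exactly one.
\end{proof}

\subsection{Rearranging products of spins}
By adding a tensor factor on which all operators act trivially, we may assume that $\langle O\rangle=\langle\Psi,O\Psi\rangle$ for a unit vector $\Psi=\psi\otimes\Omega$. By \eqref{eq:ass}, projecting $\psi$ onto $\{V\le v_0+1\}$ and normalizing changes $\Psi$ by $O(N^{-1/2})$, and preserves \eqref{eq:ass} up to a constant. Until the end of the proof we work with the projected vector. We then have $\Psi=\one_{\rho\le M_0}\Psi$ for a constant $M_0$.

We call the operators $X(t)$, $\Lambda(t)$, $B_p(t;s)$, $\widehat B_p(t;s)$ and their adjoints \emph{letters}. A \emph{word} is a product of a number of letters that is bounded independently of $N$, each letter acting on $\cH$ and on some of the factors $\bC^N$. By \eqref{eq:Y}, \eqref{eq:alg} and \eqref{eq:Fword}, the operators $Y(t)$, $V(t)$, $F(t)$ and $Z(t)$ are linear combinations of words with bounded coefficients. A vector is \emph{admissible} if it is obtained by applying such a linear combination to $\Psi$. The next lemma says that on admissible vectors all words behave like bounded operators.

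\begin{lemma}\label{lem:loc}
Let $\chi$ be admissible and let $w$ be a word. Then $\|\chi\|\le C$ and, for every sufficiently large constant $M$,
\begin{align}\label{eq:loc}
\|w\one_{\rho>M}\chi\|\le\frac CN,\qquad\|w\chi\|\le C\|\chi\|+\frac CN .
\end{align}
\end{lemma}

\begin{proof}
Every letter has the form $U(t)^*AU(t)$, where $A$ changes $\cN$ and $\ell$ by at most one. By \eqref{eq:alg} and Lemma \ref{lem:B} we have $\|A\rho^{-1}\|\le C$, and therefore $\|\rho^kA\rho^{-k-1}\|\le C_k$ for all $k\ge0$. With \eqref{eq:weighted}, we find $\|w\rho^{-n}\|\le C$ for a word of length $n$. Thus it suffices to show that $\|\chi\|\le C$ and that, for some constant $M$,
\begin{align}\label{eq:tail}
\|\rho^k\one_{\rho>M}\chi\|\le\frac{C_k}N\qquad\text{for every }k\ge0 .
\end{align}
These properties hold for $\Psi$. They are preserved by $A$, with $M+1$ in place of $M$. To see that they are preserved by $U=U(t)$ or $U(t)^*$, we use \eqref{eq:weighted} with exponent $N$, which gives $\|\rho^NU\rho^{-N}\|\le e^{C'N}$. For $M'=2e^{C'}M$ and $N\ge k$ it follows that
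\begin{align*}
\|\rho^k\one_{\rho>M'}U\chi\|\le(M')^{k-N}e^{C'N}M^N\|\chi\|+C_k\|\rho^k\one_{\rho>M}\chi\|\le(M')^k2^{-N}\|\chi\|+\frac{C_k}N .
\end{align*}
The finitely many $N<k$ only affect the constant.
\end{proof}

\begin{lemma}\label{lem:swap}
Suppose that a word contains two adjacent letters $A_1\in\{X(s),X(s)^*\}$ and $A_2\in\{X(t),X(t)^*,\Lambda(t)\}$ acting on different factors $\bC^N$. Exchanging them changes the image of $\Psi$ by $O(N^{-1/2})$ in norm. The same is true for $A_2\in\{Y(t),Y(t)^*\}$.
\end{lemma}

\begin{proof}
Up to a sign, the difference is $w[A_1,A_2]\chi$ with a word $w$ and an admissible $\chi$. The vector $[A_1,A_2]\chi$ is admissible as well, so Lemma \ref{lem:loc} gives
\begin{align*}
\|w[A_1,A_2]\chi\|\le C\,\big\|\one_{\rho\le M}[A_1,A_2]\one_{\rho\le M}\big\|+\frac CN .
\end{align*}
For $A_1=X(s)$, the norm on the right is at most $Ce^MN^{-1/2}$ by \eqref{eq:comm}, since $r\le\rho$. The case $A_1=X(s)^*$ follows by taking adjoints. The last claim follows from \eqref{eq:Y}.
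\end{proof}

We apply this lemma to sums of products of operators $x_k(t)$, and at most one $y_k(t)$, in which every summation index occurs exactly twice. Such a sum is a linear combination of words: the right occurrence of an index creates a factor $\bC^N$ by $X$ or $Y$, and the left occurrence removes it by $X^*$ or $Y^*$. Lemma \ref{lem:swap} lets us bring the two occurrences of each index next to each other, keeping their relative order. In the following we write
\begin{align*}
\Sigma_N(t,u)=\sum_{p=1}^Pp\,\gamma_p(t,u)\,Q_N(t,u)^{p-1}.
\end{align*}

\begin{lemma}\label{lem:force}
Let $W=X(s)$ or $W=Y(s)$. Up to errors $O(N^{-1/2})$ in norm,
\begin{align}
F(t)^*W\Psi&=i\int_0^s\Sigma_N(t,u)\,W^*X(u)\Psi\,du+i\int_s^t\Sigma_N(t,u)\,X(u)^*W\Psi\,du\notag\\
&\quad-i\int_0^t\Sigma_N(u,t)\,X(u)^*W\Psi\,du,\label{eq:FW}\\
W^*F(t)\Psi&=-i\int_0^s\Sigma_N(u,t)\,X(u)^*W\Psi\,du-i\int_s^t\Sigma_N(u,t)\,W^*X(u)\Psi\,du\notag\\
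&\quad+i\int_0^t\Sigma_N(t,u)\,W^*X(u)\Psi\,du .\label{eq:WF}
\end{align}
\end{lemma}

\begin{proof}
Let $W_k$ be the components of $W$. We insert \eqref{eq:F}, and move annihilation operators to the right and creation operators to the left. To pass $W_k$, we use \eqref{eq:b} to change the second time argument to $s$, where the field commutes with $W_k$. At the end of the product we change it to $0$. Since $b_I(t;0)\Psi=0$ and $\overline{\gamma_p(t,u)}=\gamma_p(u,t)$, we obtain the exact identities
\begin{align*}
F(t)^*W\Psi=\sum_{p,k,\alpha}p\,\Big[&\,i\int_0^s\gamma_p(t,u)\,x_\alpha(t)W_kx_{k\alpha}(u)\,du+i\int_s^t\gamma_p(t,u)\,x_\alpha(t)x_{k\alpha}(u)W_k\,du\\
&-i\int_0^t\gamma_p(u,t)\,x_{k\alpha}(u)x_\alpha(t)W_k\,du-b_{k\alpha}(t;0)^*x_\alpha(t)W_k\Big]\Psi,\\
W^*F(t)\Psi=\sum_{p,k,\alpha}p\,\Big[&-i\int_0^s\gamma_p(u,t)\,x_{k\alpha}(u)W_kx_\alpha(t)\,du-i\int_s^t\gamma_p(u,t)\,W_kx_{k\alpha}(u)x_\alpha(t)\,du\\
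&+i\int_0^t\gamma_p(t,u)\,W_kx_\alpha(t)x_{k\alpha}(u)\,du-b_{k\alpha}(t;0)^*W_kx_\alpha(t)\Big]\Psi .
\end{align*}
In the integrals every index occurs twice. Rearranging them with Lemma \ref{lem:swap} gives the right sides of \eqref{eq:FW} and \eqref{eq:WF}.

The remaining terms are multiples of $B_p(t;0)^*\chi$, where $\chi=W^{(1)}\cdots W^{(p)}\Psi$ and each $W^{(j)}$ is $X(s_j)$ or $Y(s_j)$ for some time $s_j$. By \eqref{eq:Bstar}, it suffices to show that $\|B_p(t;0)\chi\|=O(N^{-1/2})$, where $B_p(t;0)$ now creates $p$ new factors. From \eqref{eq:b} we have
\begin{align*}
[B_p(t;0),W^{(j)}]=i\int_0^{s_j}\gamma_p(t,u)\,[X(u)^p,W^{(j)}]\,du .
\end{align*}
By Lemma \ref{lem:swap}, we can therefore move $B_p(t;0)$ to the right at the cost of $O(N^{-1/2})$. There it annihilates $\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first show that the overlap concentrates around its own expectation. This closes the equations for
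\begin{align*}
G_N(t,s)=\langle Q_N(t,s)\rangle,\qquad v_N(t)=\langle V(t)\rangle .
\end{align*}
For a $C^1$ kernel $G$ with $G(s,t)=\overline{G(t,s)}$, let $\Sigma$ and $D_G$ be given by \eqref{eq:Sigma} and \eqref{eq:D}, and set
\begin{align}
E_G(t)=-2\Im\int_0^t\Sigma(t,u)\,\partial_1G(t,u)\,du .
\end{align}
Since $(\Im a)\,\overline b+a\Im b=\Im(ab)$ for $a,b\in\bC$, we have
\begin{align}\label{eq:diag}
D_G(t,t)\in\bR,\qquad\partial_2D_G(t,t)=E_G(t).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Concentration.} Let $\cO_t$ be the set of the operators
\begin{align*}
X(\tau)^*X(u),\quad X(u)^*X(\tau),\quad Y(\tau)^*X(u),\quad X(u)^*Y(\tau),\quad V(\tau),\qquad0\le u\le\tau\le t,
\end{align*}
and let $e(t)=\sup_{O\in\cO_t}\|(O-\langle O\rangle)\Psi\|$. The function $e$ is non-decreasing. By Lemma \ref{lem:loc}, both $e$ and the expectations $\langle O\rangle$ are bounded uniformly in $N$. We write $\chi\approx\chi'$ if $\|\chi-\chi'\|\le C(e(t)+N^{-1/2})$. For $O_1,\dots,O_n\in\cO_t$, the bound \eqref{eq:loc} gives
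\begin{align}\label{eq:tele}
\Big(O_1\cdots O_n-\prod_j\langle O_j\rangle\Big)\Psi=\sum_j\Big(\prod_{m>j}\langle O_m\rangle\Big)O_1\cdots O_{j-1}\big(O_j-\langle O_j\rangle\big)\Psi\approx0 .
\end{align}
We use this in Lemma \ref{lem:force}. For $s\le t$ we find
\begin{align}
F(t)^*X(s)\Psi&\approx D_{G_N}(t,s)\Psi,&X(s)^*F(t)\Psi&\approx\overline{D_{G_N}(t,s)}\,\Psi,\label{eq:closeD}\\
F(t)^*Y(t)\Psi&\approx E_{G_N}(t)\Psi,&Y(t)^*F(t)\Psi&\approx E_{G_N}(t)\Psi .
\end{align}
In particular, $Z(t)\Psi\approx z_N(t)\Psi$ with the real number $z_N(t)=v_N(t)+D_{G_N}(t,t)$. By \eqref{eq:loc}, we then also have
\begin{align*}
Z(t)Q_N(t,s)\Psi\approx z_N(t)G_N(t,s)\Psi,\qquad Q_N(s,t)Z(t)\Psi\approx z_N(t)G_N(s,t)\Psi .
\end{align*}
Now \eqref{eq:eom1} and \eqref{eq:eom2} show that
\begin{align}
\partial_t^2Q_N(t,s)\Psi&\approx\big(-z_N(t)G_N(t,s)+D_{G_N}(t,s)\big)\Psi,\label{eq:c1}\\
\partial_t^2Q_N(s,t)\Psi&\approx\big(-z_N(t)G_N(s,t)+\overline{D_{G_N}(t,s)}\big)\Psi,\label{eq:c2}\\
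\dot V(t)\Psi&\approx2E_{G_N}(t)\Psi .\label{eq:c3}
\end{align}
We integrate \eqref{eq:c1} and \eqref{eq:c2} in $t$, starting at $t=s$. There the overlaps equal $1$, and their first derivatives equal $\mp i\omega_N$ by \eqref{eq:alg}. We integrate \eqref{eq:c3} starting at $t=0$, where \eqref{eq:ass} applies. Thus, for every $O\in\cO_t$, there is a number $c$ with
\begin{align*}
\|(O-c)\Psi\|\le\frac C{\sqrt N}+C\int_0^te(\tau)\,d\tau .
\end{align*}
The left side is minimal for $c=\langle O\rangle$. Hence the same bound holds for $e(t)$, and Gronwall's inequality yields
\begin{align}\label{eq:conc}
e(T)\le\frac C{\sqrt N}.
\end{align}

\textbf{Convergence and existence.} Given \eqref{eq:conc}, the restriction $s\le t$ in \eqref{eq:closeD} and \eqref{eq:c1} is no longer needed. Taking expectations, we see that $(G,v)=(G_N,v_N)$ satisfies the system
\begin{align}\label{eq:system}
\begin{split}
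&\partial_1^2G(t,s)=-\big(v(t)+D_G(t,t)\big)G(t,s)+D_G(t,s),\qquad\dot v(t)=2E_G(t),\\
&G(s,s)=1,\qquad\partial_1G(s,s)=-\frac i2,\qquad v(0)=v_0
\end{split}
\end{align}
for all $s,t\in[0,T]$, up to errors $O(N^{-1/2})$.

This system is stable. Suppose that $(G,v)$ and $(\widetilde G,\widetilde v)$ satisfy it up to errors $\varepsilon$, that both kernels are Hermitian, and that the functions $G,\partial_1G,v$ and $\widetilde G,\partial_1\widetilde G,\widetilde v$ are bounded by a constant. Set
\begin{align*}
\Delta(t)=\sup_{0\le u\le\tau\le t}\Big(|G-\widetilde G|(\tau,u)+|\partial_1G-\partial_1\widetilde G|(\tau,u)+|v-\widetilde v|(\tau)\Big).
\end{align*}
For $s\le t$, the right sides of the two differential equations in \eqref{eq:system} are integrals of polynomials in the quantities that enter $\Delta(t)$ and in their complex conjugates. They therefore differ by at most $C\Delta(t)$ for the two pairs. Integrating as before gives $\Delta(t)\le C\varepsilon+C\int_0^t\Delta(\tau)\,d\tau$, and so
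\begin{align}\label{eq:stab}
\Delta(T)\le C\varepsilon .
\end{align}

By \eqref{eq:stab}, $(G_N,v_N)$ is a Cauchy sequence in the supremum norm, and its limit $(G,v)$ satisfies
\begin{align}\label{eq:rate}
\sup_{[0,T]^2}|G_N-G|\le\frac C{\sqrt N}.
\end{align}
We have $G_N(t,s)=\langle X(t)\Psi,X(s)\Psi\rangle$, and $\|\dot X(t)\Psi\|+\|\ddot X(t)\Psi\|\le C$ by Lemma \ref{lem:loc}. Hence $\partial_1G_N$, $\partial_2G_N$ and $\partial_1\partial_2G_N$ are uniformly bounded and uniformly Lipschitz. They converge uniformly by the Arzel\`a--Ascoli theorem. The derivative $\partial_1^2G_N$ converges uniformly by \eqref{eq:system}, and so does $\partial_2^2G_N$ by Hermiticity. Thus $G\in C^2$, and $G$ solves \eqref{eq:CL} with $z(t)=v(t)+D_G(t,t)$. The conditions \eqref{eq:bc} follow from \eqref{eq:alg} and \eqref{eq:ass}. Since \eqref{eq:ass} can be satisfied for every $v_0\ge1/4$, a solution exists on every square $[0,T]^2$.

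\textbf{Uniqueness.} Let $(G,z)$ be any solution on $[0,T]^2$ as in (i). Set $m(t)=\partial_1G(t,t)$ and $v(t)=\partial_1\partial_2G(t,t)\in\bR$. Differentiating $G(t,t)=1$ gives $\Re m=0$. On the other hand,
\begin{align*}
\dot m(t)=-z(t)+D_G(t,t)+v(t)
\end{align*}
is real by \eqref{eq:diag}. It follows that $m=-i/2$ and $z(t)=v(t)+D_G(t,t)$. If we integrate \eqref{eq:CL} in $t$ and differentiate in $s$, we see that $\partial_1\partial_2G$ has the continuous $t$-derivative $-z\,\partial_2G+\partial_2D_G$. By Hermiticity it is continuously differentiable in $s$ as well, and
\begin{align*}
\dot v(t)=2\Re\big(-z(t)\overline{m(t)}+\partial_2D_G(t,t)\big)=2E_G(t).
\end{align*}
So $(G,v)$ solves \eqref{eq:system} exactly, and \eqref{eq:stab} with $\varepsilon=0$ gives uniqueness. As $T$ is arbitrary, this proves (i).

\textbf{Proof of (ii) and (iii).} For the projected vector $\Psi$, the bound \eqref{eq:main} follows from \eqref{eq:conc} and \eqref{eq:rate}. For a pairing $\pi$, let $\delta_\pi(i)=\prod_{\{a,b\}\in\pi}\delta_{i_a,i_b}$ and
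\begin{align*}
Q_\pi=\sum_{i_1,\dots,i_{2n}}\delta_\pi(i)\,x_{i_1}(t_1)\cdots x_{i_{2n}}(t_{2n}).
\end{align*}
Lemma \ref{lem:swap}, together with \eqref{eq:tele}, \eqref{eq:conc} and \eqref{eq:rate}, gives
\begin{align}\label{eq:pair}
\langle Q_\pi\rangle=\prod_{\{a<b\}\in\pi}G(t_a,t_b)+O(N^{-1/2}).
\end{align}
Both $Q_N$ and $Q_\pi$ are products of isometries and their adjoints, and hence contractions. Therefore \eqref{eq:main} and \eqref{eq:pair} hold for the original initial state as well. This proves (ii).

The natural action of $O(N)$ on $L^2(\bS)\otimes\cF$ commutes with $H_N(t)$ and fixes $\Omega$. If $\varrho_N$ is invariant, then so are the tensors of moments of the $x_i(t)$. The odd ones thus vanish, and the first fundamental theorem of invariant theory \cite{We} gives
\begin{align*}
\big\langle\sigma_{i_1}(t_1)\cdots\sigma_{i_{2n}}(t_{2n})\big\rangle=\sum_\pi c_\pi\,\delta_\pi(i)
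\end{align*}
with suitable coefficients $c_\pi$. We multiply by $N^{-n}\delta_{\pi'}(i)$ and sum over $i$. The matrix $N^{-n}\sum_i\delta_\pi(i)\delta_{\pi'}(i)$ has diagonal entries $1$, and its other entries lie in $[0,1/N]$. Hence $c_\pi=\langle Q_\pi\rangle+O(1/N)$, and \eqref{eq:wick} follows from \eqref{eq:pair}.
\end{proof}

\section{Proof of Theorem \ref{thm:comm}}\label{sec:comm}

\subsection{Properties of the propagator}
Besides $U(t)$, we need the propagator $\widetilde U(t)$ on $\cH\otimes\bC^N$ that is generated by $H_N(t)+i\Lambda+\omega_N$. Both generators have the form $H^0+\Phi(t)$, where $H^0$ is self-adjoint, commutes with $\cN$ and $\ell$, and is bounded relative to $\rho^2$. The following lemma contains the first assertion of Theorem \ref{thm:comm} and part (i').

\begin{lemma}\label{lem:prop}
The propagators $U(t)$ and $\widetilde U(t)$ exist and are unique in the sense of Theorem \ref{thm:comm}. They and their adjoints satisfy \eqref{eq:weighted}.
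\end{lemma}

\begin{proof}
We decompose the Hilbert space into the joint eigenspaces of $(\cN,\ell)$, labelled by $(n,l)$, and write $r_n=(1+n/N)^{1/2}$. The operator $\Phi(t)$ only connects $(n,l)$ with $(n\pm1,l')$, where $|l-l'|\le P$. By the usual bound on creation operators, the blocks between $(n,l)$ and $(n+1,l')$ have norm at most
\begin{align*}
\Big(N(n+1)\sum_p\gamma_p(t,t)\Big)^{1/2}\le CNr_n .
\end{align*}
Let $\Theta=\Theta_{\kappa,k}$. Since $r_{n+1}-r_n\le1/(2Nr_n)$, the values of $\log\Theta$ on these two eigenspaces differ by at most
\begin{align*}
\frac\kappa{2Nr_n}+\frac k{r_n}\Big(\frac1{2N}+\frac PN\Big)\le\frac{(P+1)(\kappa+k)}{Nr_n}.
\end{align*}
Let $\Phi_m(t)=\one_{\cN\le m}\Phi(t)\one_{\cN\le m}$. Each row and each column contains at most $2(2P+1)$ non-zero blocks, so the Schur test gives
\begin{align}\label{eq:conj}
\|\Theta\Phi_m(t)\Theta^{-1}-\Phi_m(t)\|\le\mu:=C(\kappa+k)\,e^{C(\kappa+k)/N},
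\end{align}
uniformly in $m$. The operator $\Phi_m(t)$ is bounded and norm continuous in $t$. Hence the propagator $U_m(t,s)$ of $H^0+\Phi_m(t)$ is given by a Dyson series. Conjugating this series term by term shows that $\Theta U_m(t,s)\Theta^{-1}$ is the propagator of $H^0+\Theta\Phi_m(t)\Theta^{-1}$. By \eqref{eq:conj} and Gronwall's inequality,
\begin{align}\label{eq:Um}
\|\Theta U_m(t,s)\Theta^{-1}\|\le e^{\mu|t-s|}.
\end{align}

For fixed $N$ we have $\|(\Phi_m(t)-\Phi(t))\rho^{-2}\|\to0$ as $m\to\infty$, uniformly in $t\le T$. By Duhamel's formula and \eqref{eq:Um}, the vectors $U_m(t,s)\chi$ converge for every $\chi\in\cD$, uniformly in $s$ and $t$. They also converge in the topology of $\cD$, because $\|\Theta\xi\|^2\le\|\xi\|\,\|\Theta^2\xi\|$. The limit is a unitary propagator. It satisfies \eqref{eq:Um} and, on $\cD$, the integrated Schr\"odinger equation in both time variables. This gives the differentiability and \eqref{eq:weighted}. Uniqueness holds since the norm of the difference of two solutions is conserved.
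\end{proof}

\subsection{Commutators with $X(s)$}
We fix $s\in[0,T]$ and write $\delta A=[X(s),A]$, which satisfies the Leibniz rule. Our aim is a closed inequality for $\delta\Lambda(t)$. To measure the loss of weight we use the norms
\begin{align}
\tn A_\eta=\sup_{0\le\kappa\le1-\eta}\big\|e^{\kappa r}Ae^{-(\kappa+\eta)r}\big\|,\qquad0\le\eta\le1 .
\end{align}
They are non-increasing in $\eta$, and they do not change when $A$ is extended to further factors $\bC^N$. Moreover,
\begin{align}\label{eq:sub}
\tn A_1=\|Ae^{-r}\|,\qquad\tn{AA'}_{\eta+\eta'}\le\tn A_\eta\tn{A'}_{\eta'}\quad\text{for }\eta+\eta'\le1 .
\end{align}
Let $\cW(t)=U(t)^*\widetilde U(t)$. By Lemma \ref{lem:prop}, Lemma \ref{lem:B} and $re^{-\varepsilon r}\le1/\varepsilon$, we have for $0<\varepsilon\le1$
\begin{align}
\tn A_0&\le C&&\text{for }A=X(t),\ \cW(t)\text{ and their adjoints},\label{eq:bd0}\\
\tn A_\varepsilon&\le C/\varepsilon&&\text{for }A=B_p(t;t),\ \widehat B_p(t;t)\text{ and their adjoints}.\label{eq:bd1}
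\end{align}
For $0\le\tau\le T$ and $0<\eta\le1$ we define
\begin{align}
d_\eta(\tau)=\sup\big\{\tn{\delta\Lambda(t)}_\eta:\ t\in[0,T],\ |t-s|\le\tau\big\}.
\end{align}
The argument has two steps. In the first, we bound the commutators with $X(t)$ and $X(t)^*$ in terms of $d_\eta$, without any loss of weight.

\begin{lemma}\label{lem:step1}
For $|t-s|\le\tau$ we have
\begin{align}\label{eq:step1}
\tn{\delta X(t)}_\eta+\tn{\delta(X(t)^*)}_\eta\le C\int_0^\tau d_\eta(\tau')\,d\tau' .
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Y} and the definition of $\widetilde U$, both $X(t)$ and the unitary $\cW(t)$ solve $\dot A=(\Lambda(t)-i\omega_N)A$. Since $\Lambda(t)-i\omega_N$ is skew-adjoint, the Leibniz rule gives
\begin{align*}
\partial_t\big(\cW(t)^*\,\delta X(t)\big)&=\cW(t)^*\big(\delta\Lambda(t)\big)X(t),\\
\partial_t\big(\delta(X(t)^*)\,\cW(t)\big)&=-X(t)^*\big(\delta\Lambda(t)\big)\cW(t).
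\end{align*}
The spins commute at equal times, so $\delta X(s)=0$ and $\delta(X(s)^*)=0$. Therefore
\begin{align*}
\delta X(t)&=\int_s^t\cW(t)\cW(u)^*\big(\delta\Lambda(u)\big)X(u)\,du,\\
\delta(X(t)^*)&=-\int_s^tX(u)^*\big(\delta\Lambda(u)\big)\cW(u)\cW(t)^*\,du .
\end{align*}
The claim follows from \eqref{eq:sub} and \eqref{eq:bd0}.
\end{proof}

In the second step we use the equation for $\Lambda$. Here the ordering in \eqref{eq:Fword} matters: it expresses the force through the four operators of Lemma \ref{lem:B}, whose norms relative to $r$ are bounded uniformly in $N$.

\begin{lemma}\label{lem:step2}
We have $d_\eta(T)<\infty$ for $0<\eta\le1$. For $0<\varepsilon<\eta\le1$,
\begin{align}\label{eq:step2}
d_\eta(\tau)\le\frac C{\sqrt N}+\frac C\varepsilon\int_0^\tau(\tau-\tau')\,d_{\eta-\varepsilon}(\tau')\,d\tau' ,
\end{align}
with $C$ independent of $\varepsilon$ and $\eta$.
\end{lemma}

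\begin{proof}
By \eqref{eq:eom1},
\begin{align}\label{eq:dL}
\delta\Lambda(t)=\delta\Lambda(s)+\int_s^t\delta\big(F(u)X(u)^*-X(u)F(u)^*\big)\,du .
\end{align}
We have $[x_m,\Lambda_{kj}]=\frac iN(x_j\delta_{km}-x_k\delta_{jm})$, where $j$ is the input index and $(k,m)$ are the output indices. The first term in the parenthesis is the map $\chi\mapsto X^*\chi\otimes\sum_ke_k\otimes e_k$, which has norm $\sqrt N$. The second one is an isometry. Both commute with $r$, so Lemma \ref{lem:prop} gives
\begin{align}\label{eq:init}
\tn{\delta\Lambda(s)}_0\le\frac C{\sqrt N}.
\end{align}

By \eqref{eq:Fword}, the operator $F(u)X(u)^*-X(u)F(u)^*$ is a linear combination of a bounded number of products. Each of them consists of at most $P$ factors $X(u)$ or $X(u)^*$, and of exactly one field operator as in \eqref{eq:bd1}. In particular, \eqref{eq:bd0} and \eqref{eq:bd1} show that the integrand in \eqref{eq:dL} has norm $\tn{\cdot}_\eta\le C/\eta$. Hence $d_\eta(T)$ is finite.

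We now apply the Leibniz rule to these products. Let $\tau'=|u-s|$. If $\delta$ acts on a factor $X(u)$ or $X(u)^*$, we estimate the field operator by \eqref{eq:bd1} and the commutator by \eqref{eq:step1}, with $\eta-\varepsilon$ in place of $\eta$. The norm $\tn{\cdot}_\eta$ of such a term is at most
\begin{align}\label{eq:term}
\frac C\varepsilon\int_0^{\tau'}d_{\eta-\varepsilon}(\tau'')\,d\tau'' .
\end{align}
If $\delta$ acts on the field operator, we use that $b_I(u;s)$ and its adjoint commute with $X(s)$. Then \eqref{eq:b} gives
\begin{align*}
\delta B_p(u;u)&=-i\int_s^u\gamma_p(u,u')\,\delta\big(X(u')^p\big)\,du',\\
\delta\widehat B_p(u;u)&=-i\int_s^u\gamma_p(u,u')\,\delta\big(X(u')^{p-1}X(u')^*\big)\,du' .
\end{align*}
For $B_p^*$ and $\widehat B_p^*$ the same formulas hold with the complex conjugate coefficient and the adjoint products. By the Leibniz rule and \eqref{eq:step1}, these commutators have norm $\tn{\cdot}_\eta\le C\int_0^{\tau'}d_\eta(\tau'')\,d\tau''$. The other factors are bounded by \eqref{eq:bd0}, so these terms are bounded by \eqref{eq:term} as well. Integrating \eqref{eq:term} over $\tau'\le\tau$ and adding \eqref{eq:init} proves \eqref{eq:step2}.
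\end{proof}

\subsection{Proof of Theorem \ref{thm:comm}}
The inequality \eqref{eq:step2} contains two time integrations for each factor $1/\varepsilon$. This is why its iteration converges for all $T$.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
In view of Lemma \ref{lem:prop}, it remains to prove (ii'). Let $\varepsilon_j=j^{-3/2}/6$, so that $\sum_{j\ge1}\varepsilon_j<1/2$. We start at $\eta=1$ and apply \eqref{eq:step2} $n$ times, with $\varepsilon=\varepsilon_j$ in the $j$-th step. This gives
\begin{align}
d_1(T)\le\frac C{\sqrt N}\sum_{j=0}^{n-1}\frac{(6CT^2)^j(j!)^{3/2}}{(2j)!}+\frac{(6CT^2)^n(n!)^{3/2}}{(2n)!}\,d_{1/2}(T).
\end{align}
Since $(2j)!\ge(j!)^2$, the series converges and the last term tends to zero as $n\to\infty$. Hence $d_1(T)\le CN^{-1/2}$, which is \eqref{eq:comm} for $A=\Lambda(t)$. The cases $A=X(t)$ and $A=X(t)^*$ follow from Lemma \ref{lem:step1} with $\eta=1$.
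\end{proof}

\end{document}
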